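\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Amorphous Order \& Non-linear Susceptibilities:\\ Exact Results in Crossed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biroli, Bouchaud and Ladieu argued, on scaling grounds, that the peak of the cubic susceptibility of a glass-former counts the molecules in a ``glassite'' and signals amorphous order. We prove precise versions of both claims, for randomly oriented dipoles and a probe field perpendicular to a static bias. For reversible dynamics with standard rate rules, the cubic susceptibility is an exact sum of squares. Its peak is bounded below by the size of the rate-limiting rearrangements, however the glassites interact. If the dipoles are annealed in the bias, the field that saturates the response lies between $\ell^{-d/2}$ and $\ell^{-1/2}$, where $\ell$ is the point-to-set length. It thus vanishes if and only if amorphous order grows. We also prove that a growing hump occurs in a disorder-free lattice model, and show that at zero bias amorphous order alone does not guarantee one.
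\end{abstract}

\section{Introduction: Glassites \& Super-Dipoles}

A snapshot of a supercooled liquid is like a page of cipher. Simple statistics say that it is noise, and yet the margin of the page may determine the text inside. The distance $\ell$ over which a frozen boundary dictates the interior is the point-to-set length \cite{BB04,MS}. In the Random First Order Transition (RFOT) theory \cite{KTW} it grows upon cooling, whereas in Kinetically Constrained Models (KCM) it remains microscopic. Since nobody can freeze the boundary of a cavity in glycerol, one would like to read $\ell$ from a macroscopic response.

Non-linear susceptibilities are the natural candidates \cite{BB05,Albert}. The case is made by Biroli, Bouchaud and Ladieu (BBL) in Ref.~\cite{BBL}. A glassite of $\ell^{d_f}$ randomly oriented dipoles acts, during the relaxation time $\tau$, as a super-dipole of moment $\ell^{d_f/2}$. The cubic susceptibility should then peak at $\omega\tau\sim1$ with a height $\ell^{2d_f-d}$, while its static value stays trivial. BBL conclude that growing amorphous order produces growing non-linear responses, and that kinetic constraints cannot.

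This is a scaling argument, and its status is disputed. The closest results known to us are the following.
\begin{itemize}
\item Bouchaud and Biroli \cite{BB05} related the cubic response to squared non-local correlations by a scaling analysis, which Ref.~\cite{Tarzia} developed within Mode-Coupling Theory. Exact non-linear fluctuation-dissipation relations exist \cite{BB05,Lippiello}, but their terms have no definite sign.
\item Explicit calculations treat independent units, such as double wells \cite{Toy} or traps \cite{Diezemann}. Diezemann found that the outcome depends on how the field enters the rates.
\item Speck \cite{Speck} fitted the humps of glycerol with a facilitation model. Bertin and Ladieu \cite{BL} found numerically a growing hump in a spin chain with slowly evolving couplings, and no hump in a KCM. A hump is also seen in molecular dynamics \cite{Henot}.
\end{itemize}
None of these works proves that cooperativity or a static length forces the response of a general interacting system to grow.

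We obtain such statements by making the small oscillating probe \emph{perpendicular} to a static bias. This selects a component of the cubic susceptibility tensor that has a definite sign. In the following sections we derive an exact formula for it (Theorem~\ref{t1}), relate the response at finite bias to the point-to-set length in both directions (Theorem~\ref{t2}), and treat a microscopic model (Theorem~\ref{t3}). We then discuss the role of kinetics. Our results do not cover the parallel fields and third harmonics used in the experiments reviewed by BBL.

\section{Non-Linear Susceptibilities \& Cooperativity: Exact Results}

Consider a finite set of configurations $x$, with equilibrium weights $\pi(x)>0$ and averages $\av{\cdot}$. They may be microscopic configurations or inherent states. The dynamics is irreducible and obeys detailed balance, so each move $e=\{x,x'\}$ has a flux $c_e=\pi(x)w(x,x')=\pi(x')w(x',x)$. We write $\nabla_e f=f(x')-f(x)$. Interactions, barriers and kinetic constraints are otherwise arbitrary.

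Each of the $N$ molecules has an orientation $S_i(x)=\pm1$, and we assume $\av{S_i}=0$, as befits a liquid. The configuration may also contain variables that carry no dipole. The total dipole along the axis $a$ is $\epsilon^a\cdot S$, where the $\epsilon^a_i$ are independent standard Gaussians. This implements the assumption of BBL that dipoles point randomly in a frozen state. In thermal units, an electric field adds $-h\cdot S$ to the energy, with $h=\sum_aE_a\epsilon^a$. The rates become
\begin{equation}\label{rates}
w_h(x,x')=w(x,x')\,m_{xx'}\big(e^{h\cdot\nabla_eS}\big).
\end{equation}
Here $m_{xx'}$ is smooth, positive and concave, with $m_{xx'}(1)=1$, and detailed balance reads $m_{x'x}(r)=r\,m_{xx'}(1/r)$. We set $\eta_e=m_{xx'}'(1)$ and $\kappa_e=-m_{xx'}''(1)\ge0$. Both $\kappa_e$ and $\eta_e(1-\eta_e)$ are independent of the direction of the move. Two standard rules are included:
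\begin{itemize}
\item Activated jumps, whose transition state has covered a fraction $\eta$ of the change of dipole. Then $m(r)=r^\eta$ and $\kappa=\eta(1-\eta)$, which is $1/4$ for a symmetric barrier.
\item Heat-bath (Glauber) rates. Then $m(r)=r/(\eta+(1-\eta)r)$, with $\eta=\pi(x)/(\pi(x)+\pi(x'))$, and $\kappa=2\eta(1-\eta)$.
\end{itemize}

Apply a bias $E_2=\sqrt s$ and a probe along axis 1 at frequency $z=i\omega$. Let $L_h$ and $\av{\cdot}_h$ be the generator and the equilibrium average in a static field $h$. By the fluctuation-dissipation theorem, the linear susceptibility per molecule, averaged over $\epsilon^1$, is
\begin{equation}\label{F}
F(z;h)=\frac1N\sum_i\big\langle S_i\,(-L_h)(z-L_h)^{-1}S_i\big\rangle_h ,\qquad h=\sqrt s\,\epsilon^2 .
\end{equation}
It is smooth in $h$, and $|F|\le1$ for $\mathrm{Re}\,z\ge0$. Averaging over $\epsilon^2$ gives
\begin{equation}\label{X}
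\chi(z;s)=\chi(z)-s\,X(z)+O(s^2),\qquad X(z)=-\tfrac12\Delta_hF(z;0),
\end{equation}
where $\Delta_h$ is the Laplacian in $h$. The dimensionless cubic susceptibility $X$ is the crossed-field version of the $\chi_{2;1}$ measured in Ref.~\cite{LHote}. Since $F(0;h)=1-|\av S_h|^2/N$, its static value is the usual spin-glass susceptibility,
\begin{equation}\label{static}
X(0)=\frac1N\sum_{ij}\av{S_iS_j}^2 .
\end{equation}
This equals $1$ whenever the orientations are uncorrelated in pairs.

To go beyond statics, take $z=\lambda>0$, which amounts to observing the system during a time $1/\lambda$. Start from a given configuration $x$, as in the isoconfigurational ensemble \cite{Iso}, and define
\begin{equation}
u^h_i(x)=\lambda\int_0^\infty dt\,e^{-\lambda t}\,\E^h_x[S_i(t)],\qquad G_{ij}(x)=\frac{\partial u_i^h(x)}{\partial h_j}\Big|_{h=0}.
\end{equation}
Thus $G_{ij}(x)$ is the response of molecule $i$ to a field on molecule $j$, \emph{before} any average over the initial condition. Write $u=u^0$, let $n_e=|\nabla_eS|^2/4$ be the number of dipoles reversed by the move $e$, and set
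\begin{equation}
\|f\|^2=\av{|f|^2}+\frac1\lambda\sum_ec_e|\nabla_ef|^2,\qquad D_e=\frac{c_e|\nabla_eu|^2}{\lambda N}.
\end{equation}

\begin{theorem}\label{t1}
For every $\lambda>0$,
\begin{equation}\label{main}
X(\lambda)=\frac1N\sum_{ij}\|G_{ij}\|^2+2\sum_e\kappa_e\,n_e\,D_e .
\end{equation}
Moreover $D_e=\partial\chi(\lambda)/\partial\ln c_e$. Let $N_{\rm coop}(\lambda)=\sum_en_eD_e/\sum_eD_e$, let $\kappa=\min_e\kappa_e$, and let $\chi''(\omega)=-\mathrm{Im}\,\chi(i\omega)$ be the dielectric loss. Then
\begin{equation}\label{peak}
\max_\omega|X(i\omega)|\;\ge\;X(\lambda)\;\ge\;\kappa\,N_{\rm coop}(\lambda)\,\chi''(\lambda).
\end{equation}
\end{theorem}

The weight $D_e$ measures how much the move $e$ limits relaxation, like the ``degree of rate control'' of chemical kinetics \cite{Campbell}. Hence $N_{\rm coop}$ is the mean size of the rate-limiting rearrangements.

\begin{proof}
We use the Dirichlet principle for resistor networks \cite{DS}. For positive weights $\rho(x)$ and a function $v(x)\in\mathbb R^N$, put
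\begin{equation}\label{K}
K_\rho(v)=\sum_x\pi(x)\rho(x)|S(x)-v(x)|^2+\frac1\lambda\sum_ec_e\,\rho(x)\,m_{xx'}\Big(\frac{\rho(x')}{\rho(x)}\Big)|\nabla_ev|^2 ,
\end{equation}
and $k(\rho)=\min_vK_\rho(v)$. Take $\rho=e^{h\cdot S}$ and $Z(h)=\av{e^{h\cdot S}}$. Then
\[
K/Z=\av{|S-v|^2}_h+\lambda^{-1}\av{v\cdot(-L_h)v}_h .
\]
An eigenmode of $-L_h$ with rate $\nu$ contributes $\min_y[(1-y)^2+\nu y^2/\lambda]=\nu/(\lambda+\nu)$, attained at $y=\lambda/(\lambda+\nu)$. Therefore the minimiser is $u^h=\lambda(\lambda-L_h)^{-1}S$, and
\begin{equation}\label{kZF}
k=N\,Z(h)\,F(\lambda;h).
\end{equation}

At $h=0$ the quadratic part of $K(v)$ is $\|v\|^2$. Let $G_j=(G_{ij})_i$. Differentiating the stationarity condition $d_vK(u^h)=0$ with respect to $h_j$, and evaluating on $G_j$, gives $d_v\partial_jK\,[G_j]=-2\|G_j\|^2$. Since $\partial_jk=(\partial_jK)(u^h)$, we obtain at $h=0$
\begin{equation}\label{envelope}
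\partial_j^2k=(\partial_j^2K)(u)-2\|G_j\|^2 .
\end{equation}

We now sum over $j$. In the first term of \eqref{K}, $\Delta_he^{h\cdot S}=N$ at $h=0$. For the second term write $\delta=\nabla_eS$. The function $t\mapsto m(e^t)$ has first and second derivatives $\eta_e$ and $\eta_e-\kappa_e$ at $t=0$, so
\[
\Delta_h\big[e^{h\cdot S(x)}m(e^{h\cdot\delta})\big]_{h=0}=N+2\eta_e\,S(x)\cdot\delta+(\eta_e-\kappa_e)|\delta|^2=N-4\kappa_en_e .
\]
The last step uses $|S(x)+\delta|^2=|S(x)|^2$. Thus
\[
\Delta_hk=Nk-4N\sum_e\kappa_en_eD_e-2\sum_j\|G_j\|^2 .
\]
At $h=0$ we also have $Z=1$, $\partial_jZ=\av{S_j}=0$ and $\Delta_hZ=N$. Eq.~\eqref{kZF} then gives $N\Delta_hF=\Delta_hk-Nk$, which proves \eqref{main}.

Differentiating the minimum $k=N\chi(\lambda)$ with respect to $c_e$ and to $\lambda$ gives $D_e=\partial\chi/\partial\ln c_e$ and $\sum_eD_e=-\lambda\partial_\lambda\chi$. Write $\chi(z)=\int P(d\nu)\,\nu/(\nu+z)$, with $P$ the distribution of relaxation rates. Then
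\[
\sum_eD_e=\int P(d\nu)\frac{\lambda\nu}{(\lambda+\nu)^2}\ge\frac12\int P(d\nu)\frac{\lambda\nu}{\lambda^2+\nu^2}=\frac12\chi''(\lambda).
\]
This is the second inequality in \eqref{peak}. Finally, $X(z)$ is a rational function that has no pole in $\mathrm{Re}\,z\ge0$ and vanishes at infinity. The first inequality is the maximum principle.
\end{proof}

No critical point and no separation of time scales has been assumed. Let us list some consequences.
\begin{itemize}
\item \emph{The hump.} Suppose every move that changes the dipoles reverses at least $n$ of them, and that only such moves are allowed. Then
\begin{equation}\label{hump}
\max_\omega|X(i\omega)|\ge\kappa\,n\,\max_\omega\chi''(\omega).
\end{equation}
For compact glassites, $n\propto\ell^d$, this is the law of BBL as a lower bound. It holds when glassites overlap, interact, facilitate one another, or have broadly distributed barriers. The static value \eqref{static} may meanwhile remain equal to $1$, as in the example of Section~\ref{kin}.\footnote{Applying the maximum principle to $X(z)\,4\lambda z/(z+\lambda)^2$ gives a frequency with $|X(i\omega)|\ge\frac14(\omega/\lambda+\lambda/\omega)X(\lambda)$. Either this frequency is of order $\lambda$, or the response there is larger still.}

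\item \emph{A static criterion.} Let the states be the configurations of lattice spins $S_i$ allowed by constraints of range $R$. Suppose a frozen exterior locks every cube of side $\ell$. Then \eqref{hump} holds with $n=\ell/R$, whatever the moves. Indeed, split the sites on which two states differ into clusters connected by steps of length at most $R$. No constraint touches two clusters, so reversing a single cluster gives an allowed state. That cluster cannot fit in a cube of side $\ell$, and so contains at least $\ell/R$ sites.

\item \emph{Microscopic dynamics.} When molecules move one at a time, any growth must come from the first term of \eqref{main}, and
\begin{equation}\label{Gbound}
X(\lambda)\ge\frac1N\sum_{ij}\av{G_{ij}^2}.
\end{equation}
This is a rigorous form of the idea of Ref.~\cite{BB05} that influences of random sign enter the cubic response squared. If each volume $\ell^d$ contains a cluster of $\ell^{d_f}$ molecules with mutual responses of order one, the right-hand side is at least of order $\ell^{2d_f-d}$, the exponent of BBL.

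\item \emph{Fifth order.} Put $X_5(\lambda;s)=\frac12\partial_s^2\chi(\lambda;s)$ and $s_0=2\chi(\lambda)/X(\lambda)$. Since $\chi(\lambda;s_0)\ge0$, Taylor's theorem gives $X_5(\lambda;s)\ge X(\lambda)^2/4$ for some $s\le s_0$. In this sense the exponent $2$ found between fifth- and third-order responses \cite{Albert} is the smallest one possible.
\end{itemize}

The linear dependence on $n$ in \eqref{hump} cannot be improved. Differentiating the stationarity condition and using the Cauchy--Schwarz inequality gives
\[
\|G_j\|^2\le\av{|S-u|^2}+\frac1\lambda\sum_ec_e\big(S_j(x)+\eta_e\nabla_eS_j\big)^2|\nabla_eu|^2 .
\]
The squared brackets sum over $j$ to $N-4\eta_e(1-\eta_e)n_e$. For both standard rules $\kappa_e\le2\eta_e(1-\eta_e)$, so \eqref{main} yields $X(\lambda)\le N\chi(\lambda)$. Applied to each glassite separately, this shows that independent glassites of $n$ dipoles have $X(\lambda)\le n\,\chi(\lambda)$.

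\section{Non-Linear Susceptibilities \& the Point-to-Set Length}

Theorem~\ref{t1} involves the dynamics, whereas amorphous order is a static notion. A purely static relation appears at finite bias. The physical reason is that a field costs an entropy of order $s$ per molecule, an effect stressed by Johari \cite{Johari}. Locking a liquid into one amorphous state costs only the entropy of the walls between cavities, of order $1/\ell$ per molecule. We thus expect saturation once $s\gtrsim1/\ell$.

This can be proved if the dipoles are \emph{annealed} in the bias. The vector $\epsilon=\epsilon^2$ is first equilibrated together with $x$, and is then frozen during the measurement. One may think of an internal degree of freedom slower than the structural relaxation. The joint weight is proportional to $\pi(x)\exp(-|\epsilon|^2/2+\sqrt s\,\epsilon\cdot S)$, so that
\begin{equation}\label{channel}
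x\sim\pi,\qquad\epsilon=\sqrt s\,S(x)+g,
\end{equation}
with $g$ standard Gaussian. This is Nishimori's planted ensemble \cite{Nishimori}, in which the equilibrium measure in the bias is the conditional law of $x$ given $\epsilon$. Let $\chi_A(\lambda;s)$ be the average of \eqref{F} in this ensemble. The fraction of the static response removed by the bias is
\[
q(s)=1-\chi_A(0;s)=\frac1N\sum_i\E\big[\E[S_i|\epsilon]^2\big].
\]

Now take any Gibbs measure on a $d$-dimensional torus, with $M$ states per site and interactions of range $R$. Hard constraints and disorder are allowed, and $S_i$ is a function of the state of site $i$. The point-to-set overlap is
\begin{equation}
Q(\ell)=\overline{\ell^{-d}\sum_{i\in\Lambda}\E\big[\E[S_i|x_{\Lambda^c}]^2\big]},
\end{equation}
where the bar averages over all positions of a cube $\Lambda$ of side $\ell$.

\begin{theorem}\label{t2}
For every $\lambda\ge0$, $\chi_A(\lambda;s)$ is non-increasing in $s$, and its slope at $s=0$ is $-X(\lambda)$. With $C=2dR\ln M$, for all $\ell$ and $s>0$,
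\begin{equation}\label{pts}
Q(\ell)-\frac{C}{\ell s}\;\le\;q(s)\;\le\;Q(\ell)+s\,\ell^d .
\end{equation}
The lower bound holds as written if the side of the torus is a multiple of $\ell+R$, and otherwise up to a term that vanishes in the thermodynamic limit.
\end{theorem}

The entropy argument behind the lower bound is due to El Alaoui and Montanari \cite{EAM}, who used it for inference with randomly revealed spins; see also Ref.~\cite{Abbe}. We give a quantitative Gaussian version. The martingale used below is that of stochastic localisation \cite{Eldan}.

\begin{proof}
The law of $\epsilon$ has density $e^{-sN/2}Z(\sqrt s\,\epsilon)$ with respect to the standard Gaussian. Hence $\chi_A=e^{-sN/2}\,\E[(ZF)(\sqrt s\,g)]$. Its slope at $s=0$ is $\frac12[\Delta_h(ZF)-NF]=\frac12\Delta_hF=-X$.

Since $k$ is homogeneous of degree one, we also have $N\chi_A=\E\,k(\rho_s)$. Here $\rho_s(x)=\exp(B_s\cdot S(x)-sN/2)$, and $B_s$ is a Brownian motion in $\mathbb R^N$. Each $\rho_s(x)$ is a martingale. The concavity of $m$ makes \eqref{K} concave in $\rho$, so its minimum $k$ is concave too. Jensen's inequality gives monotonicity for $\lambda>0$, and $\lambda=0$ follows by continuity.

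For the lower bound we use the I-MMSE identity \cite{GSV}. For a bounded random vector $S$ observed through \eqref{channel}, the mutual information satisfies $dI/ds=\frac12\E|S-\E[S|\epsilon]|^2$, and the right-hand side is non-increasing in $s$. Therefore
\[
I(x;\epsilon)\ge\tfrac12Ns\,(1-q(s)).
\]
Let $Y$ be any function of $x$, with entropy $H(Y)$, and put $q_Y=N^{-1}\E|\E[S|Y]|^2$. The same identity, conditioned on $Y$, gives $I(x;\epsilon|Y)\le\frac12Ns(1-q_Y)$. Since $I(x;\epsilon)\le H(Y)+I(x;\epsilon|Y)$, we find
\begin{equation}\label{entropy}
q(s)\ge q_Y-\frac{2H(Y)}{Ns}.
\end{equation}
Fill the torus with cubes of side $\ell$ separated by walls of thickness $R$, and let $Y$ be the configuration of the walls. The walls occupy a fraction at most $dR/\ell$ of the sites, plus a vanishing fraction if the tiling leaves a remainder. So $H(Y)/N\le dR\ln M/\ell$. Given $Y$, each cube has the same law as given its whole exterior, and the spins in the walls are known exactly. Averaging over translations of the tiling thus gives $\overline{q_Y}\ge Q(\ell)$, which proves the lower bound.

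For the upper bound, let $i\in\Lambda$, $f=\E[S_i|x_{\Lambda^c}]$ and $f'=\E[S_i|x_{\Lambda^c},\epsilon]$. Then
\[
\E\big[\E[S_i|\epsilon]^2\big]\le\E f'^2=\E f^2+\E(f'-f)^2 .
\]
Pinsker's inequality gives $\E(f'-f)^2\le2I(x_\Lambda;\epsilon|x_{\Lambda^c})$. Given $x_{\Lambda^c}$, only the $\ell^d$ components of $\epsilon$ in $\Lambda$ are informative, and each carries at most $\frac12\ln(1+s)\le s/2$. Averaging over $i$ and $\Lambda$ completes the proof.
\end{proof}

Three consequences follow, all independent of the rates.
\begin{itemize}
\item \emph{An equivalence.} In the thermodynamic limit, let $\ell_\delta$ be the largest $\ell$ with $Q(\ell)\ge\delta$. Let $s_\delta$ be the smallest squared field with $q(s)\ge\delta$. Then
\begin{equation}
s_{\delta/2}\le\frac{2C}{\delta\,\ell_\delta},\qquad s_{2\delta}\ge\frac{\delta}{(\ell_\delta+1)^d}.
\end{equation}
In any family of models with fixed $d$, $R$ and $M$, \emph{the saturation field tends to zero for some $\delta$ if and only if the point-to-set length diverges for some $\delta$}. Both exponents are optimal. Independent cubes of $\ell^d$ locked spins saturate at $s\sim\ell^{-d}$. A stack of independent Ising chains saturates at $s\sim1/\ell$, as one sees by applying \eqref{pts} to one chain.

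\item \emph{Growth of the cubic response.} Write $Q=Q(\ell)$, and take $\lambda$ small enough that $\chi(\lambda)\ge1-Q/4$. At $s_1=2C/(Q\ell)$ we have $\chi_A(\lambda;s_1)\le\chi_A(0;s_1)\le1-Q/2$. So the differential cubic susceptibility $-\partial_s\chi_A$, averaged over $0\le s\le s_1$, is at least $Q^2\ell/(8C)$.

\item \emph{Configurational entropy.} If $Y$ labels metastable states, $H(Y)/N$ is the configurational entropy $s_c$ and $q_Y$ is the Edwards--Anderson parameter $q_{\rm EA}$. The same reasoning applied to \eqref{entropy} gives the lower bound $q_{\rm EA}^2/(16s_c)$. This has the form of the Adam--Gibbs cooperative number.
\end{itemize}

\section{Results for a Microscopic Model}

One may worry that \eqref{hump} relies on collective moves put in by hand. We now show that ordinary single-spin dynamics produces a growing hump. The model has no disorder in its Hamiltonian and, unlike that of Ref.~\cite{BL}, no imposed slow variable.

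Put two Ising spins $a_i,b_i$ on each site of a torus in dimension $d\ge2$, with
\begin{equation}
H=-J\sum_i\big(a_ia_{i+e_1}+b_ib_{i+e_2}\big),\qquad S_i=a_ib_i .
\end{equation}
Each spin is refreshed by the heat-bath rule at rate one. Define $\xi$ by $\tanh J=e^{-1/\xi}$. The $a$ spins form chains along rows and the $b$ spins form chains along columns, so the point-to-set length is of order $\xi$. Yet $\av{S_iS_j}=\delta_{ij}$, because two distinct sites cannot share both a row and a column. The order is invisible in the pair correlations of the dipoles.

\begin{theorem}\label{t3}
In this model $X(0)=1$ at every temperature. There is a constant $c>0$ such that, for all large $\xi$ and all large enough tori,
\[
\max_\omega|X(i\omega)|\ge X(\xi^{-2})\ge c\,\xi .
\]
\end{theorem}

\begin{proof}
The static value follows from \eqref{static}. The formulas below are written for infinite chains. Their finite-size versions converge to them, and we use only finitely many.

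Let $\gamma=\tanh2J=1/\cosh(1/\xi)$. By Glauber's solution \cite{Glauber}, with $L=L_0$,
\[
e^{tL}a_i=\sum_kp_k(t)\,a_{i+ke_1},\qquad p_k(t)=e^{-(1-\gamma)t}\,\mathbb P(W_t=k),
\]
where $W_t$ is a simple random walk with jump rate $\gamma$. The same holds for $b_i$ along its column, and $e^{tL}S_i=(e^{tL}a_i)(e^{tL}b_i)$. Using $1-\gamma\le1/(2\xi^2)$ and Jensen's inequality, the single-spin autocorrelation obeys
\begin{equation}\label{phi}
\phi(t)=e^{-(1-\gamma)t}\,\E\,e^{-|W_t|/\xi}\ge\exp\Big(-\frac{t}{2\xi^2}-\frac{\sqrt t}{\xi}\Big).
\end{equation}

Take $j=i+ke_1$ with $k\ne0$. The field $h_j$ changes the rates of $a_j$ and $b_j$ only, and $e^{tL}S_i$ does not depend on $b_j$. The refreshed value of $a_j$ has mean $\tanh(J(a_{j-e_1}+a_{j+e_1})+h_jb_j)$. Hence
\[
(\partial_{h_j}L)\,e^{tL}S_i=p_k(t)\,b_j\,\mathrm{sech}^2\big(J(a_{j-e_1}+a_{j+e_1})\big)\,e^{tL}b_i .
\]
The equilibrium average of the $\mathrm{sech}^2$ factor is $1-\gamma^2(1+e^{-2/\xi})/2=\tanh(1/\xi)$. Insert the last display into Duhamel's formula for $G_{ij}$, multiply by the initial values $b_ib_j$, and average. At zero field the row and the two columns are independent, so
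\begin{equation}
\Gamma_k:=\av{b_ib_jG_{ij}}=\lambda\tanh(1/\xi)\int_0^\infty dt\,e^{-\lambda t}\phi(t)\int_0^tdt'\,\phi(t')\,p_k(t-t').
\end{equation}

The integrand is non-negative. Set $\lambda=\xi^{-2}$ and keep only the region $t\le\xi^2$, $t-t'\ge\xi^2/2$, whose area is $\xi^4/8$. There $e^{-\lambda t}\ge e^{-1}$ and $e^{-(1-\gamma)(t-t')}\ge e^{-1/2}$, and \eqref{phi} gives $\phi(t)\phi(t')\ge e^{-3}$. By Chebyshev's inequality $\mathbb P(|W_{t-t'}|>2\xi)\le1/4$, and $\mathbb P(W_{t-t'}=0)\le1/4$ for large $\xi$. Therefore
\[
\sum_{0<|k|\le2\xi}\Gamma_k\ge\frac{e^{-9/2}}{16}\,\xi^2\tanh(1/\xi).
\]
The sum has at most $4\xi$ terms, so Cauchy--Schwarz gives $\sum_k\Gamma_k^2\ge c\,\xi$. Since $\av{G_{ij}^2}\ge\Gamma_k^2$, the result follows from \eqref{Gbound} and \eqref{peak}.
\end{proof}

The dipole autocorrelation is $\phi(t)^2$, so $\tau\sim\xi^2$ and the large value is obtained at $\lambda\tau\sim1$. The mechanism is the one BBL describe. For times up to $\tau$ the $b$ spins act as frozen disorder along each row, which then behaves like a spin-glass chain. At longer times that disorder is renewed and the effect disappears.

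\section{\label{kin}Non-Linear Susceptibilities \& Kinetic Constraints}

We can now say which parts of the dichotomy between amorphous order and kinetics survive.

Consider first a KCM with passive dipoles, such as the one simulated in Ref.~\cite{BL}. The mobility variables evolve independently of the dipoles and of the field. Each dipole is refreshed from its equilibrium law at a rate set by the mobility. Its connected autocorrelation is then $\mathrm{sech}^2(h_i)$ times the probability of no refresh, and that probability does not depend on $h$. From \eqref{F} and \eqref{X},
\begin{equation}
X(z)=\chi(z),\qquad|X(i\omega)|\le1 ,
\end{equation}
however large the dynamical heterogeneities. This agrees with BBL and with the simulations. Theorem~\ref{t2} covers any KCM whose equilibrium measure is a product with $\av{S_i}=0$, including those in which the dipoles take part in the constraints. There $Q(1)=0$, so $q(s)\le s$, and the static response can never saturate at a small bias.

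On the other hand, amorphous order does not by itself guarantee a hump at zero bias. Take a glassite of $N=2^k$ dipoles whose $2N$ equally likely states are the rows of a Hadamard matrix and their opposites. Two states differ on at least $N/2$ sites, so freezing more than half of the dipoles locks all the others. Also $\av{S_iS_j}=\delta_{ij}$. At zero field, let the glassite jump at rate one to a uniformly chosen state, so that $\chi(z)=1/(1+z)$. The field can act in two ways, both of which obey detailed balance.
\begin{itemize}
\item The glassite passes directly from one state to the next over a symmetric barrier, $m(r)=\sqrt r$. Then \eqref{hump} gives $\max_\omega|X(i\omega)|\ge N/16$, whereas $X(0)=1$.
\item The glassite melts at a field-independent rate and refreezes in equilibrium, $w_h(x,x')=\pi_h(x')$. Then $F(z;h)=F(0;h)/(1+z)$, so $X(z)=1/(1+z)$ for every $N$.
\end{itemize}
The two systems have the same statics in any field and the same zero-field dynamics. Only the first has a hump. The second lies outside the class \eqref{rates}, because its rates depend on all the states and not only on the two that are joined by the move. Some hypothesis on the rates is therefore needed in Theorem~\ref{t1}, in line with Diezemann's findings for trap models \cite{Diezemann}.

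Conversely, the chain of Ref.~\cite{BL} shows a growing hump although its spins are independent in equilibrium. So the zero-bias peak should be read as a measure of cooperative response, in the exact sense of \eqref{main}. The quantity that is equivalent to amorphous order is the saturation field of Theorem~\ref{t2}.

\section{Conclusion \& Open Issues}

For random dipoles in crossed fields, the super-dipole argument can be replaced by an identity. The cubic susceptibility is the sum of two positive terms, one measuring the spatial spread of the isoconfigurational response and the other the size of the rate-limiting moves. This proves the growth predicted by BBL, as a lower bound, for arbitrarily interacting glassites with rates of the form \eqref{rates}. Read in the other direction, \eqref{peak} turns a measured peak into an upper bound on $\kappa N_{\rm coop}$. With annealed dipoles, a vanishing saturation field and a diverging point-to-set length are equivalent in every finite-range lattice model.

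Several questions remain open. In parallel fields the Gaussian average produces two further pairings, whose sign we do not control, and we have no analogue of \eqref{main} for the third harmonic. The different cubic responses measured so far behave alike \cite{Gadige}, but our theorems do not imply this. A crossed-field experiment would test the point directly. We have also taken the dipoles to be independent of the energy landscape, which leaves out dipolar interactions and Kirkwood correlations.

Finally, Theorem~\ref{t2} uses annealing in an essential way. Annealed and frozen dipoles give the same response at order $E^2$, but we have not shown that they agree beyond it. The annealed ensemble is easy to simulate, since \eqref{channel} builds it from zero-field equilibrium configurations. Comparing the two ensembles in a model glass-former would show how much of the equivalence carries over to real liquids.

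\end{document}
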